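\documentclass[english]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{definition}{\begin{lemma1}{\bf Definition.}}{\end{lemma1}}
\newenvironment{example}{\begin{lemma1}{\bf Example.}\rm}{\end{lemma1}}
\newenvironment{remark}{\begin{lemma1}{\bf Remark.}\rm}{\end{lemma1}}

\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\sO}{{\mathcal O}}

\title{Normal split submanifolds and the Bruhat decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Floris and H\"oring proved that rational homogeneity passes to submanifolds with split normal sequence. We deduce their theorem in a few lines from the fact that a parabolic subgroup has finitely many orbits on $G/P$.
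\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$ be a rational homogeneous space, and let $M \subset X$ be a submanifold whose tangent bundle is a direct summand in the normal sequence
$$
0 \rightarrow T_M \rightarrow T_X \otimes \sO_M \rightarrow N_{M/X} \rightarrow 0.
$$
For $X=\PP^n$ this forces $M$ to be linear, by a theorem of van de Ven \cite{vdV59}. Jahnke asked whether $M$ is rational homogeneous for every $X$, and showed that this is so for quadrics and Grassmannians, among other cases \cite{Jah05}. Ding settled the spaces of Picard number one whose gradation has depth at most two \cite[Thm.2.1]{Din22}. The complete answer is due to Floris and H\"oring:

\begin{theorem} \label{theorem-main} {\rm \cite[Thm.1.2]{FH22}}
Every normal split submanifold $M$ (cf.\ Definition \ref{definition-split}) of a rational homogeneous space $X$ is rational homogeneous.
\end{theorem}

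As Jahnke observed, the Borel--Remmert theorem gives $M \simeq A \times Y$ with $A$ abelian and $Y$ rational homogeneous, and the whole problem is to show that $A$ is a point. Floris and H\"oring lift $A$ to the contact manifold $\PP(T_X)$, where it is contracted by the map defined by $\sO_{\PP(T_X)}(1)$. They use the bigness of $T_X$ to pass from this map to a symplectic resolution, and reach a contradiction with the help of Kaledin's results on the fibres of such resolutions \cite{Kal06}.

The purpose of this note is to give an elementary proof that takes place on $X$ itself. Fix a point $o \in M$. Its stabiliser has finitely many orbits in $X$, so one orbit contains a dense open subset of $M$. Hence a general tangent vector of $M$ is the value of a vector field on $X$ that vanishes at $o$ (Lemma \ref{lemma-orbit}). If we project this vector field to $T_M$ and pair it with a holomorphic one-form on $M$, we get a constant function that vanishes at $o$. Thus $M$ has no nonzero holomorphic one-forms, and $A$ is a point. Even the Borel--Remmert theorem can be avoided, cf.\ Remark \ref{remark-fano}.

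The idea of projecting the vector fields that vanish at $o$ is Ding's \cite[Prop.4.1]{Din22}. He studies their first derivatives at $o$, which leads to an equation in the Lie algebra of $G$ that he solves case by case. Our contribution is to evaluate them at a second, general point of $M$, where the Bruhat decomposition handles all $X$ at once. This use of the Bruhat decomposition is modelled on the classical description of the Steinberg variety as a finite union of conormal bundles \cite{Ste76}, \cite[Sect.3.3]{CG97}, cf.\ Remark \ref{remark-contact}.

Since our proof relies on the group action, it does not address the variant for manifolds with nef and big tangent bundle indicated in \cite[Rem.3.6]{FH22}.

\section{Notation and basic facts}

The ground field is $\mathbb C$. Varieties are reduced and irreducible, and submanifolds are closed and connected. A rational homogeneous space is a quotient $X=G/P$ of a connected semisimple algebraic group by a parabolic subgroup. Each element $\xi$ of the Lie algebra of $G$ defines a vector field on $X$ by
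$$
v_\xi(x) = \frac{d}{dz}\Big|_{z=0} \exp(z\xi) \cdot x.
$$
If $H \subset G$ is an algebraic subgroup, every $H$-orbit $O \subset X$ is smooth and locally closed in the Zariski topology \cite[1.8]{Bor91}. For $x \in O$ the orbit map $H \rightarrow O$, $h \mapsto h \cdot x$ is a submersion, so
\begin{equation} \label{tangent-orbit}
T_{O,x} = \{ v_\xi(x) \ | \ \xi \in \operatorname{Lie}(H) \}.
\end{equation}
For $H=G$ this says that $T_X$ is globally generated.

\begin{definition} \label{definition-split}
A submanifold $M \subset X$ is called normal split if there is a morphism of vector bundles $s: T_X \otimes \sO_M \rightarrow T_M$ that restricts to the identity on $T_M$.
\end{definition}

We use two classical theorems. The first is a consequence of the Bruhat decomposition.

\begin{theorem} \label{theorem-bruhat} {\rm \cite[14.12]{Bor91}}
A Borel subgroup of $G$ has only finitely many orbits on $G/P$.
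\end{theorem}

\begin{theorem} \label{theorem-BR} {\rm \cite{BR62}}
A homogeneous projective manifold is the product of an abelian variety and a rational homogeneous space.
\end{theorem}

Recall that a projective manifold $M$ with globally generated tangent bundle is homogeneous: all the orbits of $\operatorname{Aut}^\circ(M)$ are open, so there is only one.

\section{Vector fields vanishing at a point}

\begin{lemma} \label{lemma-orbit}
Let $X=G/P$ be a rational homogeneous space, $Z \subset X$ a subvariety and $o \in X$ a point. Then there is a smooth dense Zariski open subset $U \subset Z$ with the following property: for every $x \in U$ and every $t \in T_{Z,x}$ there exists $v \in H^0(X,T_X)$ such that
$$
v(o)=0 \qquad \mbox{and} \qquad v(x)=t.
$$
\end{lemma}

\begin{proof}
The stabiliser $H \subset G$ of $o$ is conjugate to $P$, so it contains a Borel subgroup. By Theorem \ref{theorem-bruhat} it has finitely many orbits on $X$. Since $Z$ is irreducible, there is an $H$-orbit $O$ such that $Z \cap O$ is dense in $Z$. Being locally closed, $Z \cap O$ is then open in $Z$. Let $U$ be its smooth locus.

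For $x \in U$ the inclusion $U \subset O$ gives $T_{Z,x} = T_{U,x} \subset T_{O,x}$. By \eqref{tangent-orbit} any $t \in T_{Z,x}$ is therefore equal to $v_\xi(x)$ for some $\xi \in \operatorname{Lie}(H)$. Since $H$ fixes $o$, we have $v_\xi(o)=0$.
\end{proof}

The orbit $O$ need not be open in $X$:

\begin{example}
Let $X=\PP^1 \times \PP^1$ and $o=(0,0)$, and consider the normal split curve $Z=\PP^1 \times \{0\}$. Then $O=Z \setminus \{o\}$. The vector fields vanishing at $o$ do not span $T_{X,x}$ at any point $x \in Z$, but they do span $T_{Z,x}$ for $x \neq o$.
\end{example}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Let $s: T_X \otimes \sO_M \rightarrow T_M$ be a splitting. As $s$ is surjective, $T_M$ is globally generated. By Theorem \ref{theorem-BR} we have $M \simeq A \times Y$ with $A$ abelian and $Y$ rational homogeneous. If $\dim A>0$, pulling back from $A$ gives a nonzero holomorphic one-form on $M$. So it suffices to prove that every $\alpha \in H^0(M,\Omega_M)$ is zero.

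Choose a point $o \in M$ and let $U \subset M$ be given by Lemma \ref{lemma-orbit}. For $x \in U$ and $t \in T_{M,x}$, take a vector field $v$ on $X$ with $v(o)=0$ and $v(x)=t$. The holomorphic function
$$
f := \alpha\big(s(v|_M)\big)
$$
is constant, because $M$ is compact and connected. Since $s(t)=t$, we obtain
$$
\alpha(t) = f(x) = f(o) = 0.
$$
Thus $\alpha$ vanishes on the dense subset $U$, and hence on $M$.
\end{proof}

We close with two remarks that are not needed for the proof above.

\begin{remark} \label{remark-fano}
One can dispense with Theorem \ref{theorem-BR} by applying Lemma \ref{lemma-orbit} to curves. Let $C \subset M$ be an irreducible curve and $o \in C$. The lemma yields a point $x \in C$ and a vector field $v$ on $X$ with $v(o)=0$ and $0 \neq v(x) \in T_{C,x} \subset T_{M,x}$. Then $w_1 := s(v|_M)$ vanishes at $o$ but not at $x$. Since $T_M$ is globally generated, we can complete it to vector fields $w_1, \ldots, w_m$ on $M$ whose values at $x$ form a basis of $T_{M,x}$. The section $w_1 \wedge \ldots \wedge w_m$ of $-K_M$ vanishes at $o$ but not at $x$, so $-K_M \cdot C>0$.

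The morphism defined by the globally generated line bundle $-K_M$ thus contracts no curve, so $-K_M$ is ample. An embedding by a multiple of $-K_M$ now shows that the transitive group $\operatorname{Aut}^\circ(M)$ is linear algebraic. As $M$ is projective, the stabiliser of a point is a parabolic subgroup. It contains the radical, so $M$ is rational homogeneous.
\end{remark}

\begin{remark} \label{remark-contact}
Lemma \ref{lemma-orbit} also recovers the key step \cite[Lemma 3.2]{FH22} of the original proof: if a smooth quasi-projective variety $F \subset \PP(T_X)$ is contracted to a point by the map $\varphi: \PP(T_X) \rightarrow \PP(H^0(X,T_X))$, then it is tangent to the contact distribution.

Write the points of $\PP(T_X)$ as $(x,[\eta])$ with $0 \neq \eta \in \Omega_{X,x}$, and denote by $\pi$ the projection to $X$. The contact hyperplane at $(x,[\eta])$ is the kernel of $\eta \circ d\pi$, and $\varphi(x,[\eta])$ is the class of the linear form $v \mapsto \eta(v(x))$. For the points of $F$ these linear forms are all proportional. So if $o \in \pi(F)$ and $v(o)=0$, then $\eta(v(x))=0$ for every $(x,[\eta]) \in F$. By Lemma \ref{lemma-orbit}, applied to the closure $Z$ of $\pi(F)$, the form $\eta$ vanishes on $T_{Z,x}$ whenever $x \in U$. Hence $F$ is tangent to the contact distribution along the dense open subset $F \cap \pi^{-1}(U)$, and therefore everywhere. This is essentially the conormal bundle argument for the Steinberg variety mentioned in the introduction.
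\end{remark}

\end{document}
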